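\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tiling of hypercuboids with hypercubes]{Tiling of hypercuboids with hypercubes:\\ the optimal scaling in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-dimensional hypercuboid tiled by $n$ hypercubes can be scaled so that every tile has integer side length. The best previous bound on the resulting size was exponential in $n/d$. We determine the optimal bound exactly, for every $n$, in all sufficiently large dimensions. In particular, in these dimensions a hypercube of side length $p$ cannot be tiled by fewer than $(2^d-1)\lceil\log_2p\rceil+1$ hypercubes with jointly coprime integer side lengths, so repeated halving is optimal. A short separate argument improves the exponential rate in every dimension $d\ge3$.
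\end{abstract}
\maketitle

\section{Introduction}

The arithmetic of square tilings goes back to Dehn \cite{Dehn}, who showed in 1903 that all the lengths in a tiling of a rectangle by squares are commensurable. Call a tiling by squares or hypercubes \emph{prime} if the side lengths of the tiles are jointly coprime integers. The quantitative version of Dehn's theorem, known as the problem of \emph{Mrs Perkins's quilt}, is the following question.

\smallskip
\emph{How large can a hypercuboid be if it has a prime tiling by $n$ hypercubes?}
\smallskip

In the plane, Conway \cite{Conway} used the resistor networks of Brooks, Smith, Stone and Tutte \cite{BSST} to bound the sides by $2^n$, and Fomin \cite{Fomin} lowered the base to $1.8637\ldots$. The related problem in which the sides of the tiled figure itself are coprime was studied by Kenyon \cite{Kenyon} in the plane and by Walters \cite{Walters} in higher dimensions. For prime tilings in higher dimensions, the best bound known to us is the following one. For $d=2$ its authors also obtain $4^n$ for the longest side.

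\begin{theorem}[Keleti, Lacina, Liu, Liu and Tuir\'an Rangel \cite{KLLLT}]\label{t:old}
Every tiling of a $d$-dimensional hypercuboid by $n$ hypercubes, $d\ge2$, has a scaling in which all tiles have integer side lengths, the shortest side of the hypercuboid is at most $4^{2(n-1)/d+1}$, and the longest side is at most $n$ times this number.
\end{theorem}

Perrier \cite{Perrier} has since given a linear-algebraic proof of the weaker bound $d^n$.

The lower bound in \cite{KLLLT} comes from \emph{repeated halving}. Start with a hypercube of side length $2^r$, and $r$ times cut a smallest tile into $2^d$ equal ones. This gives a prime tiling with $1+r(2^d-1)$ tiles. So the right exponent was only known to lie between about $n/2^d$ and $4n/d$. We close this gap completely in high dimensions.

\begin{theorem}\label{t:main}
There is an absolute constant $d_0$ such that the following holds for all $d\ge d_0$ and $n\ge1$. Every tiling of a $d$-dimensional hypercuboid $B$ by $n$ hypercubes has a scaling in which all tiles have integer side lengths and
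\begin{enumerate}[(i)]
\item if $B$ is a hypercube, its side length is at most $2^{\lfloor (n-1)/(2^d-1)\rfloor}$;
\item the shortest side of $B$ is at most $2^{\lfloor (n+2^{d-1}-2)/(2^d-1)\rfloor}$;
\item the longest side of $B$ is at most $\max\{n,F_1,F_2,\dots\}$, where $F_r=2^r\bigl(n-(r-\frac12)(2^d-1)\bigr)$.
\end{enumerate}
\end{theorem}

The bound in (iii) is less than $2^{d+n/(2^d-1)}$. The main step towards Theorem~\ref{t:main} is a stability result. Call a prime tiling \emph{dyadic} if the set of side lengths of its tiles is $\{1,2,4,\dots,2^r\}$ for some $r\geq0$.

\begin{theorem}\label{t:stab}
Let $d$ be sufficiently large. If a $d$-dimensional hypercuboid has a prime tiling by $n$ hypercubes that is not dyadic, then each of its sides is at most $2^{n/(2^d-1)-d^2}$.
\end{theorem}

Our $d_0$ is effective but large. For the remaining dimensions we have the following bound, in which the implied constant is absolute.

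\begin{theorem}\label{t:all}
Let $d\ge3$. Every tiling of a $d$-dimensional hypercuboid by $n$ hypercubes has a scaling in which all tiles have integer side lengths and the longest side is at most
$$2^{(d-1)n/2^{d-2}+O(\sqrt{n\log n})}.$$
\end{theorem}

Since $d(d-1)<2^d$, this improves the exponential rate of Theorem~\ref{t:old} for every $d\ge3$.

All three bounds of Theorem~\ref{t:main} are optimal. Repeated halving attains (i) with at most $n$ tiles. For the others, put $k\ge0$ hypercubes of side length $2^r$ in a row, add a layer of $2^{d-1}$ hypercubes of side length $2^{r-1}$ at the end, and halve a smallest tile $r-1$ times. This prime tiling has $n=k+2^{d-1}+(r-1)(2^d-1)$ tiles, and the sides of the hypercuboid are $2^r,\dots,2^r$ and $2^{r-1}(2k+1)=F_r$. Together with a row of $n$ unit hypercubes, these examples attain (ii) and (iii) for every $n$.

Some restriction on $d$ is needed. A hypercube of side length $6$, followed by a layer of side length $3$ and a layer of side length $2$, tiles a $6\times\dots\times6\times11$ hypercuboid with $1+2^{d-1}+3^{d-1}$ tiles. This violates (ii) for $d=3$ and $d=4$. We do not know whether (i) holds for all $d\ge3$.

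From now on we write \emph{cube} and \emph{box}, always axis-parallel, and we call the side length of a cube its \emph{size}. By Theorem~\ref{t:old} it suffices to consider a prime tiling of $B=\prod_{i=1}^d[0,L_i]$. All vertices then have integer coordinates. We identify a box $\prod[a_i,b_i]$ with the set $\Z^d\cap\prod[a_i,b_i)$, so that distinct tiles are disjoint. A \emph{flat} is a subset of the lattice obtained by fixing some coordinates. It is a \emph{layer} if one coordinate is fixed, and a \emph{line} if all but one are. The projection of a set $X$ to a set $I$ of coordinates is denoted by $X_I$. We put $M=2^d$.

Section~\ref{s:all} introduces trades and proves Theorem~\ref{t:all}. Section~\ref{s:trades} describes the trades that have few cubes on each scale. In Section~\ref{s:dir} we use this description to refine the Diophantine approximation method of \cite{KLLLT}. Theorem~\ref{t:stab} is proved in Section~\ref{s:count} and Theorem~\ref{t:main} in Section~\ref{s:dyadic}.

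\section{Trades and the proof of Theorem~\ref{t:all}}\label{s:all}

\begin{definition}
A \emph{packing} is a finite family of disjoint cubes in $\Z^m$. A \emph{trade} is a pair of packings with the same union. When the cubes of a trade are counted, a cube belonging to both packings counts twice.
\end{definition}

For $0<h<L_i$, the facets of the tiles that end at the hyperplane $x_i=h$ and the facets of those that start there form a trade in $\Z^{d-1}$. The next lemma shows where the factor $2^d$ comes from.

\begin{lemma}\label{l:line}
Consider a nonempty trade in $\Z^m$ whose packings have no common cube. Give its cubes positive weights with sum $N$. Then there is a line meeting at least three cubes, whose weights $k_0,\dots,k_r$, suitably ordered, satisfy
$$k_0+2^{m-1}(k_1+\dots+k_r)\le N.$$
\end{lemma}

\begin{proof}
This is clear for $m=1$. Let $m\geq2$, and let $C$ be the smallest box containing all the cubes. If $C$ is itself one of the cubes, then the other packing tiles $C$ by smaller cubes. The $2^{m-1}$ edges of $C$ in the first direction meet disjoint sets of these, each set having at least two members. We take the lightest edge.

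Otherwise no cube meets both extreme layers of $C$ in the direction of its longest side. One of these layers therefore meets cubes of total weight at most $N/2$. A cube meeting an extreme layer is determined by its trace there, so the traces form a trade with no common cube. We apply induction to this trade.
\end{proof}

As in \cite{BSST,Conway}, we bound the scale by a determinant. Our network is directed, like that of Tutte \cite{Tutte}.

\begin{proof}[Proof of Theorem~\ref{t:all}]
It suffices to bound $L_1$. A \emph{column} is a maximal sequence of tiles in the first direction in which consecutive tiles share a whole facet of both. Its \emph{weight} is its number of tiles. Let $0=h_0<\dots<h_{p+1}=L_1$ be the first coordinates of the ends of the columns. For $1\le j\le p$, the columns that end or start at $h_j$ give a trade in $\Z^{d-1}$ with no common cube. If $N_j$ is its total weight, then $\sum N_j\le2n$.

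Apply Lemma~\ref{l:line} to this trade. Let $h^{(0)},\dots,h^{(r)}$ be the other ends of the columns met by the line. The sizes along the line have the same sum in both packings, so
$$k_0k_1\cdots k_r\sum_{l=0}^r\frac{h_j-h^{(l)}}{k_l}=0 .$$
These $p$ equations for $h_1,\dots,h_p$ have an integer matrix $A$, with diagonal entries $\Delta_j=k_0\cdots k_r\sum_l1/k_l$. Their constant terms are multiples of $L_1$.

Regard the $l$-th summand as an arc from $h_j$ to $h^{(l)}$ with weight $k_0\cdots k_r/k_l$. The directed matrix-tree theorem \cite{Tutte} says that $\det A$ is the sum, over all acyclic choices of one arc leaving each of $h_1,\dots,h_p$, of the product of the chosen weights. Each of these vertices has an arc to a lower one. Hence $0<\det A\le\prod\Delta_j$. (If $p=0$, put $\det A=1$.)

Let $G$ be the least common multiple of the weights of all columns. By Cramer's rule $L_1$ divides every $h_j\det A$, so it divides $sG\det A$ for every tile size $s$. The tiling is prime, so $L_1\le G\det A$. By Landau's theorem \cite{Landau}, positive integers with sum $n$ have least common multiple at most $e^{(1+o(1))\sqrt{n\log n}}$. This bounds $G$.

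It remains to estimate $\Delta_j$. Put $S=k_1+\dots+k_r\geq2$. The quantity $k_1\cdots k_r(1+\sum_{l\ge1}1/k_l)$ equals $3$ at $(1,1)$. It at most doubles when an entry is increased by $1$ or a new entry $1$ is appended. Thus $\Delta_j\le3k_02^{S-2}$. With $x=k_0/2^{d-1}$ and $\log_2(3x)\le2x$ we obtain
$$\log_2\Delta_j\le d-1+2x+(S-2)\le(d-1)\Bigl(x+\frac S2\Bigr)\le\frac{(d-1)N_j}{2^{d-1}} .$$
Summing over $j$ completes the proof.
\end{proof}

\section{Trades with few cubes on each scale must be dyadic}\label{s:trades}

Every finite set of sizes splits into \emph{chains}, that is, maximal subsets of the form $\{b,2b,4b,\dots,2^rb\}$. This section is devoted to the following result.

\begin{theorem}\label{t:trade}
Let $m$ be sufficiently large. Consider a trade in $\Z^m$ that has, for every $\rho>0$, at most $m^52^m$ cubes with size in $[\rho,2\rho)$. Then for every chain $D$ of its sizes, the cubes with size in $D$ have the same union in the two packings.
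\end{theorem}

The first tool is a functional showing that a single cube can be cancelled cheaply by smaller cubes only if they have exactly half its size.

\begin{lemma}\label{l:test}
Let $Q\subset\Z^l$ be a cube of even size $a$. There is a linear functional $\Phi$ on functions on $\Z^l$, depending only on their values on a cube of size $a+2$, such that $\Phi(1_Q)=1$ and every cube $R$ of size $s\neq a$ satisfies
$$|\Phi(1_R)|\le\begin{cases}2^{-l}&\text{if }s=a/2,\\ (2/9)^{\lfloor l/2\rfloor}&\text{if }s<a,\ s\ne a/2,\\ (2/3)^{\lfloor l/2\rfloor}&\text{if }s>a.\end{cases}$$
\end{lemma}

\begin{proof}
We may assume that $Q=[0,a)^l$. Define $f_1,f_2:\Z\to\mathbb R$ by
$$\begin{array}{c|ccccccc}
&x<0&x=0&0<x<a/2&x=a/2&a/2<x<a&x=a&x>a\\\hline
f_1&0&0&1/3&1/2&2/3&1&1\\
f_2&1/3&0&2/3&1/2&1/3&1&2/3
\end{array}$$
By inspection, $|f_i(x+s)-f_i(x)|$ has the following upper bounds:
$$\begin{array}{c|cccc}
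&s<a/2&s=a/2&a/2<s<a&s>a\\\hline
f_1&1/3&1/2&2/3&1\\
f_2&2/3&1/2&1/3&2/3
\end{array}$$
Put $f_{i+2}=f_i$ and $\Phi(T)=\sum_xT(x)\prod_{i=1}^l\bigl(f_i(x_i+1)-f_i(x_i)\bigr)$. Only points with $-1\le x_i\le a$ for all $i$ contribute. For $R=\prod[p_i,p_i+s)$ we have $\Phi(1_R)=\prod\bigl(f_i(p_i+s)-f_i(p_i)\bigr)$, which gives the assertions.
\end{proof}

The second tool finds flats to which Lemma~\ref{l:test} applies. An \emph{$a$-difference} is a function $T=\sum_{Q\in\mathcal A}1_Q-\sum_{Q\in\mathcal B}1_Q$, where $\mathcal A$ and $\mathcal B$ are packings of cubes of size $a$. The cubes that remain after deleting the common ones are the \emph{terms} of $T$. Indicators of distinct cubes of equal size are linearly independent, as one sees from their lexicographically first points. So $T$ determines its terms. The restriction of an $a$-difference to a flat is again an $a$-difference.

\begin{lemma}\label{l:diff}
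Let $a\geq2$, and let $T\ne0$ be an $a$-difference on $\Z^l$.
\begin{enumerate}[(a)]
\item If $Q$ is a term and $I,J$ are disjoint sets of coordinates, then $Q_I\subset(\supp T)_I$ or $Q_J\subset(\supp T)_J$.
\item There are $2^l$ points of $\supp T$ no two of which lie in a cube of size less than $a$.
\item Let $l\ge3$. Either $\supp T$ meets three parallel layers no two of which meet a common cube of size less than $a$, or there is a flat of codimension $2$ on which $\pm T$ is the indicator of one cube of size $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $T$ vanishes on the flats $x_I=y$ and $x_J=z$, where $y\in Q_I$ and $z\in Q_J$. The trace of $Q$ on the first flat must equal the trace of a term $R$ of the opposite sign. So $y\in R_I$, and $R$ agrees with $Q$ in all coordinates outside $I$. The second flat gives a term $R'$ in the same way. A point of $Q$ with $x_I=y$ and $x_J=z$ lies in both $R$ and $R'$, so $R=R'$. This cube agrees with $Q$ in every coordinate, a contradiction.

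(b) In a given direction, let $x_i=p$ and $x_i=q$ be the first and the last layer that meet a term. Distinct terms have distinct traces on such an extreme layer, so $T$ vanishes on neither. Also $q-p\ge a-1$, so no smaller cube meets both. Now use induction on $l$.

(c) Call a direction \emph{wide} if $q-p\ge2a-1$. Suppose that two directions are wide, and take a term $Q$. By (a), one of them, say $i$, satisfies $Q_{\{i\}}\subset(\supp T)_{\{i\}}$. The interval $Q_{\{i\}}$ contains a point $h$ with $p+a-1\le h\le q-a+1$. The layers at $p$, $h$ and $q$ are as required.

Otherwise, restrict $T$ to an extreme layer in the wide direction, or in any direction if none is wide. The terms of the restriction pairwise intersect, so there are at most two. If there are two, take an extreme layer in a direction in which they differ. If there is one, take any layer that meets it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trade}]
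Give the cubes of the two packings the signs $+$ and $-$. Let $\mathcal S$ consist of the numbers $s/2^j$, with $s$ a size and $j\ge0$, that are at least the smallest size. After a dilation we may assume that these are even integers. For $a\in\mathcal S$, let $T_a$ be the signed sum of the indicators of the cubes with size in $\{a,2a,4a,\dots\}$. Subdividing these cubes shows that $T_a$ is an $a$-difference. Since we have a trade,
\begin{equation}\label{e:identity}
T_a+\sum_{s\in\mathcal S,\ a<s<2a}T_s+\sum_{R\text{ of size}<a}\pm1_R=0 .
\end{equation}
Put $k=\lceil m/100\rceil$ and $\lambda=32m^5$. We prove the following by downward induction on $a\in\mathcal S$.

\smallskip\noindent
\textbf{Claim.} \emph{If a flat $X$ of codimension at most $k$ meets $\supp T_a$, then it meets at least $2^{\dim X-5}$ cubes of the trade of size $a/2$.}
\smallskip

The Claim implies that $T_b=0$ whenever $b$ is the least element of a chain. Let $D$ be a chain with least element $b$. The signed sum of the cubes with size in $D$ is $T_b$ or $T_b-T_{b'}$, where $b'$ is the least size of the form $2^jb$, $j>0$, outside $D$. As $b'$ is also the least element of a chain, the theorem follows.

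Fix $a$ and $X$, and assume the Claim for all larger elements of $\mathcal S$.

\emph{Step 1: the larger cubes.} Let $s\in\mathcal S\cap(a,2a)$ with $T_s\ne0$. There are at least $2^{m-5}$ cubes of size $s/2$, so there are at most $\lambda$ such values of $s$.

Partition the coordinates into sets $I_1,\dots,I_{100}$ of at most $k$ elements each, and let $\Pi_j=(\supp T_s)_{I_j}$. Project the cubes of size $s/2$ to $I_j$, and give each projection the weight $2^{|I_j|+5-m}$. By the Claim for $s$, each point of $\Pi_j$ is covered with weight at least $1$. The total weight is at most $\lambda2^{|I_j|}$. This has two consequences.

First, taking products over $j$, we cover each point of $\supp T_s$ with weight at least $1$ by auxiliary cubes of size $s/2<a$, whose total weight is at most $\lambda^{100}2^m$.

Second, $|\Pi_j|\le\lambda s^{|I_j|}$. By Lemma~\ref{l:diff}(a), each term $Q$ of $T_s$ satisfies $Q_{I_j}\subset\Pi_j$ for all but at most one $j$. The terms meeting a given cube of size $a+2\le s$ lie in a cube of size $3s$. Hence they lie in a set of at most $100\cdot3^k\lambda^{99}s^m$ points. They form two packings. Summing over $s$, at most $200\cdot3^k\lambda^{100}$ terms of the functions $T_s$ in \eqref{e:identity} meet any given cube of size $a+2$.

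\emph{Step 2: the smaller cubes.} By Lemma~\ref{l:diff}(a), $\supp T_a$ meets $a$ consecutive parallel layers of $X$. The cubes of the trade smaller than $a$ have sizes summing to at most $2am^52^m$. So one of these layers, $X'$, meets at most $2m^52^m$ of them. Give each cube of the trade that is smaller than $a$ and meets $X'$ the weight $1$, and add all the auxiliary cubes from Step 1. The total weight is at most $2\lambda^{101}2^m$. By \eqref{e:identity}, each point of $X'\cap\supp T_a$ is covered with weight at least $1$.

\emph{Step 3: a tree of flats.} We build a ternary tree of flats meeting $\supp T_a$, with root $X'$. At a node of depth less than $3k$ we apply Lemma~\ref{l:diff}(c) to the restriction of $T_a$. If the first alternative holds, the three layers are the children of the node. If not, the node is a \emph{simple} leaf. The nodes of depth $3k$ are \emph{deep} leaves. No cube smaller than $a$ meets two leaves.

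By Lemma~\ref{l:diff}(b), each deep leaf meets weighted cubes of total weight at least $2^{m-4k-1}$. For large $m$, the number of deep leaves is therefore at most $4\lambda^{101}16^k<\frac12 3^{3k}$. The sum of $3^{-\mathrm{depth}}$ over all leaves is $1$, so
\begin{equation}\label{e:kraft}
\sum_{\text{simple leaves}}2^{-\mathrm{depth}}\ge\sum_{\text{simple leaves}}3^{-\mathrm{depth}}\ge\frac12 .
\end{equation}

\emph{Step 4: the simple leaves.} A simple leaf of depth $j$ contains a flat $Z$ on which $\pm T_a$ is the indicator of one cube of size $a$. Its dimension is $l=\dim X-3-j\ge0.96m-O(1)$. Let $N$ be the number of cubes of the trade of size $a/2$ that meet $Z$. Restricting \eqref{e:identity} to $Z$ and applying Lemma~\ref{l:test}, we get
$$1\le N2^{-l}+2m^52^m(2/9)^{\lfloor l/2\rfloor}+200\cdot3^k\lambda^{100}(2/3)^{\lfloor l/2\rfloor}.$$
Since $(9/2)^{0.48}>2$ and $(3/2)^{0.48}>3^{0.01}$, the last two terms have sum at most $\frac12$ once $m$ exceeds an absolute constant. Hence $N\ge2^{\dim X-4-j}$. Summing over the simple leaves and using \eqref{e:kraft} proves the Claim.
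\end{proof}

\section{Diophantine approximation with one binary digit per size}\label{s:dir}

In this section and the next, $d$ is sufficiently large and we fix a prime tiling of $B$ that is not dyadic. Its sizes then form at least two chains.

A \emph{wall} is a hyperplane $x_i=h$ with $h\in\{0,\dots,L_i\}$, and $h$ is its \emph{height}. An interior wall is \emph{crowded} if, for some $\rho$, more than $d^4M$ tiles with size in $[\rho,2\rho)$ have a facet on it. Let $g$ be the number of crowded walls. The crowded walls and the $2d$ boundary walls are called \emph{marked}.

Theorem~\ref{t:trade} applies to the trade on every unmarked wall. Thus, if two neighbouring lattice points lie in tiles from different chains, the wall between them is crowded. In particular, $g\ge1$.

Let $n_s$ be the number of tiles of size $s$. For a chain $D$, let $b_D$ and $t_D$ be its least and greatest elements, and let $B_D$ be the union of its tiles. For $t\in D$ put
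$$w(t)=\sum_{s\in D,\ s\le t}n_s\,\frac st,\qquad v(t)=\sum_{s\in D,\ s\le t}n_s\Bigl(\frac st\Bigr)^d .$$

\begin{definition}
A \emph{link} of $D$ is a pair of distinct parallel marked walls whose distance is a multiple of $b_D$ and is at most $t_Dw(t_D)$. This distance is the \emph{length} of the link. A size $s\in D$ is \emph{anchored} if the length of some link of $D$ is an odd multiple of $s$.
\end{definition}

Since $t_Dw(t_D)$ is the sum of the sizes of all tiles of $D$, we have the following.

\begin{observation}\label{o:link}
On every line, the walls at the two ends of a maximal segment of $B_D$ form a link of $D$.
\end{observation}

The next observation follows by induction on $l$.

\begin{observation}\label{o:thick}
If $U\subset\Z^l$ is nonempty and every line meeting $U$ contains at least $q$ points of $U$, then $|U|\ge q^l$.
\end{observation}

A real function $\delta$ on the marked walls is \emph{$D$-affine with slope $\sigma_D$} if $\delta(H')-\delta(H)=\sigma_D(h'-h)$ for every link $H,H'$ of $D$, with heights $h,h'$. The following uniqueness statement rests on the area identity from the standard proof of Dehn's theorem; compare \cite{AZ}, \cite[Lemma 3.1]{KLLLT} and \cite{Perrier}.

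\begin{lemma}\label{l:rigid}
If $\delta$ is $D$-affine for every chain $D$ and vanishes on the walls $x_1=0$ and $x_1=L_1$, then all its slopes are zero.
\end{lemma}

\begin{proof}
Let $\delta_i(h)$ be the value of $\delta$ on the wall $x_i=h$ if this wall is marked, and $0$ otherwise. The function $(\delta_1(x_1+1)-\delta_1(x_1))(\delta_2(x_2+1)-\delta_2(x_2))$ has sum $0$ over $B$. Now sum it over $B_D$. By Observation~\ref{o:link} for lines in the first direction, we may replace the first factor by $\sigma_D$. Using lines in the second direction, we may then do the same with the second factor. Hence $\sum_D\sigma_D^2|B_D|=0$.
\end{proof}

\begin{lemma}\label{l:prime}
If a prime $p>2^{10}$ divides the length of every link of $D$ but does not divide $b_D$, then $w(t_D)\ge M^2$.
\end{lemma}

\begin{proof}
Write $t=t_D$ and $k=\lfloor d/2\rfloor$, and suppose that $w(t)<M^2$. Take a uniformly random point of a tile of size $t$, and let $X$ be the flat through it in which the first $k$ coordinates are fixed. The expected number of tiles of $D$ smaller than $t/32$ that meet $X$ is at most $\sum_{s\in D,\,s<t/32}n_s(s/t)^k\le32^{1-k}w(t)<1$. Choose $X$ so that it meets none of them.

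Every maximal segment of $B_D$ in $X$ has length divisible by both $p$ and $\max\{b_D,t/32\}$. These numbers are coprime, so the length is at least $32t$. Observation~\ref{o:thick} gives $(32t)^{d-k}\le|B_D\cap X|\le w(t)t^{d-k}$. So $w(t)\ge32^{d/2}>M^2$, a contradiction.
\end{proof}

We now select a set $\U$ of chains, in three parts.
\begin{itemize}
\item The $D$-affine functions form a subspace of $\mathbb R^{g+2d}$. Select at most $g+2d$ chains whose subspaces have the same intersection as the subspaces of all chains.
\item For each prime $p\le2^{10}$, select a chain with $p\nmid b_D$. One exists because the tiling is prime.
\item Select every chain with $w(t_D)\ge M^2$.
\end{itemize}
By Lemma~\ref{l:prime}, the numbers $b_D$ with $D\in\U$ and the lengths of the links of all chains are jointly coprime.

Put $P=3d$. A size $s$ is \emph{free} if its chain $D$ belongs to $\U$ and none of $s,s/2,\dots,s/2^P$ is an anchored size of $D$. Let $u$ be the number of free sizes. The proof of Theorem~\ref{t:old} applies the pigeonhole principle to all coordinates in two directions. We apply it only to the marked walls, the selected chains, and one binary digit for each free size.

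\begin{lemma}\label{l:dir}
With $K=2^{P+3}$, we have $L_1\le2^uK^{g+2d}\prod_{D\in\U}\lceil Kw(t_D)\rceil$.
\end{lemma}

\begin{proof}
Write $\{x\}$ for the fractional part of $x$. For each $\theta\in\{0,1/L_1,\dots,(L_1-1)/L_1\}$, record
\begin{itemize}
\item $\lfloor K\{\theta h\}\rfloor$ for the height $h$ of each marked wall;
\item $\bigl\lfloor\lceil Kw(t_D)\rceil\{\theta t_D\}\bigr\rfloor$ for each $D\in\U$;
\item the parity of $\lfloor2\theta s\rfloor$ for each free size $s$.
\end{itemize}
It suffices to show that distinct values have distinct records. Suppose that $\theta'$ and $\theta''$ have the same record. Put $\theta=\theta'-\theta''$, and $\delta(H)=\{\theta'h\}-\{\theta''h\}$ for a marked wall $H$ of height $h$.

Fix $D\in\U$ and write $t=t_D$. Then $\theta t=k+\xi$, where $k=\lfloor\theta't\rfloor-\lfloor\theta''t\rfloor$ and $|\xi|<1/(Kw(t))$. For a link $H,H'$ of $D$ of length $\ell=h'-h$ we have
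\begin{equation}\label{e:link}
\frac{k\ell}t\equiv\delta(H')-\delta(H)-\frac{\xi\ell}t\pmod1,
\end{equation}
and the right-hand side is less than $3/K<2^{-P-1}$ in absolute value.

We show by downward induction that $\lfloor\theta's\rfloor-\lfloor\theta''s\rfloor=ks/t$ for every $s\in D$. Suppose that this holds for $2s$. It is enough to prove that the integer $2ks/t=\lfloor2\theta's\rfloor-\lfloor2\theta''s\rfloor$ is even. If $s$ is free, this follows from the record. If not, some link of $D$ has length $\ell=qs/2^j$, with $q$ odd and $0\le j\le P$. Were $2ks/t$ odd, the number $k\ell/t=(2ks/t)\,q/2^{j+1}$ would be at distance at least $2^{-P-1}$ from $\Z$, contrary to \eqref{e:link}. This completes the induction.

In particular $kb_D/t\in\Z$. So the left-hand side of \eqref{e:link} is always an integer, and the right-hand side must be zero. Thus $\delta$ is $D$-affine with slope $\xi/t$.

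By the choice of $\U$, the function $\delta$ is affine for every chain. It vanishes at $x_1=0$ and $x_1=L_1$, so all its slopes are zero by Lemma~\ref{l:rigid}. Hence $\theta\ell\in\Z$ for the length $\ell$ of every link of every chain, and $\theta b_D=kb_D/t\in\Z$ for every $D\in\U$. These lengths and sizes are jointly coprime. So $\theta\in\Z$, that is, $\theta'=\theta''$.
\end{proof}

\section{Counting the tiles and the proof of Theorem~\ref{t:stab}}\label{s:count}

We show that each free size costs about $M-1$ tiles, and that the crowded walls force enough further tiles to pay for the other factors in Lemma~\ref{l:dir}.

A \emph{run} is a maximal sequence $\alpha,2\alpha,\dots,t$ of sizes of a chain $D$ none of which is anchored. Its \emph{dust} consists of the tiles of $D$ smaller than $\alpha$. Let $\varphi$ be the sum of their sizes. Thus $\varphi=0$ if $\alpha=b_D$, and $\varphi=\frac\alpha2w(\frac\alpha2)$ otherwise.

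\begin{lemma}\label{l:run}
Every run has the following properties.
\begin{enumerate}[(a)]
\item Each size $s$ of the run satisfies $v(s)\ge M(1-\varphi/s)$.
\item At most $4d\,w(t)/M$ marked walls contain a facet of a tile of the run of size greater than $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
No size of the run is anchored. So if the length of a link of $D$ is divisible by $\alpha$, then it is divisible by $2t$. Call a layer \emph{clean} if it misses the dust. In each direction at most $\varphi$ layers are not clean. By Observation~\ref{o:link}, a line in a clean layer meets $B_D$ in a multiple of $2t$ points. For $s$ in the run, let $U_s$ be the union of the tiles of $D$ of size at most $s$. The larger sizes in $D$ are multiples of $2s$, so such a line meets $U_s$ in a multiple of $2s$ points.

(a) We may assume that $s>\varphi$. Some line in the first direction lies in a clean layer and meets a tile of size $s$. Hence $U_s$ meets at least $2s$ layers $x_1=\mathrm{const}$, and at least $2s-\varphi$ of them are clean. Observation~\ref{o:thick} gives $v(s)s^d=|U_s|\ge(2s-\varphi)(2s)^{d-1}$, which implies (a).

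(b) Let the marked wall $x_i=h$ contain a facet of such a tile $Q$. Choose a clean layer $x_j=y$, with $j\ne i$, that meets $Q$. Call a tile of the run \emph{aligned} if its endpoints in direction $i$ are congruent to $h$ modulo $\alpha$.

Take a line in this layer in a direction other than $i$, and let its $i$-th coordinate $z$ vary. Let $N(z)$ be the number of its points in tiles of the run, and $N'(z)$ the number in aligned tiles. Then $2t\mid N(z)$. The difference $N'(z)-N'(z-1)$ equals $N(z)-N(z-1)$ if $z\equiv h\pmod\alpha$, and is zero otherwise. So $2t\mid N'(z)$ for all $z$.

Choose $z\in\{h-1,h\}$ so that the flat $x_i=z$, $x_j=y$ meets $Q$. By Observation~\ref{o:thick}, aligned tiles cover at least $(2t)^{d-2}$ points of this flat. The aligned tiles whose closed extent in direction $i$ contains $h$ therefore have sizes $s$ satisfying
$$\sum\frac st\ge\sum\Bigl(\frac st\Bigr)^{d-2}\ge\frac M4 .$$
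No tile is counted in this way for two parallel marked walls, since these would form a link whose length is divisible by $\alpha$ and at most $t$. So there are at most $4w(t)/M$ such walls in each direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
It suffices to bound $L_1$. Define the \emph{excess} of a size $s$ by $e(s)=\max\{v(s)-M,0\}$ if $s$ is free, and $e(s)=v(s)$ otherwise. Put $E=\sum_se(s)/M$. For every size, $1\le n_s\le v(s)\le M+e(s)$. Summing geometric series, we get for every set $\mathcal T$ of sizes
\begin{equation}\label{e:w}
\sum_{t\in\mathcal T}w(t)\le2M(|\mathcal T|+E).
\end{equation}
In particular, at most $4E/M$ chains satisfy $w(t_D)\ge M^2$. Since $g\ge1$,
\begin{equation}\label{e:U}
|\U|\le g+2d+2^{10}+4E/M\le4dg+4E/M .
\end{equation}

\emph{Step 1: the free sizes.} Let $\mathcal R$ be the set of runs that contain a free size. Let $\eta=\sum\varphi/s$, where $s$ ranges over the free sizes and $\varphi$ refers to the run of $s$. In a run of $\mathcal R$ with $\varphi>0$, the size $\alpha/2$ is anchored and the free sizes are $2^P\alpha,\dots,t$. Such a run contributes at most $2^{-P}w(\alpha/2)$ to $\eta$. An anchored size has excess at least $1$, so there are at most $ME$ anchored sizes. By \eqref{e:w} and $2^P=M^3$,
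\begin{equation}\label{e:eta}
\eta\le M^{-3}\cdot2M(ME+E)\le E/4 .
\end{equation}
By Lemma~\ref{l:run}(a), $v(s)\ge M(1-\varphi/s)+e(s)$ for every free $s$. Hence $\sum_sv(s)\ge M(u-\eta+E)$. On the other hand, each tile contributes at most $M/(M-1)$ to $\sum_sv(s)$. Therefore
\begin{equation}\label{e:u}
u\le\frac n{M-1}-\frac34E .
\end{equation}

\emph{Step 2: the runs.} At most $|\U|$ runs of $\mathcal R$ have $\varphi=0$. Each of the others contains the non-free size $2^{P-1}\alpha$, whose excess is at least $M(1-2\varphi/(2^P\alpha))$ by Lemma~\ref{l:run}(a). Thus $E\ge|\mathcal R|-|\U|-2\eta$, and so
\begin{equation}\label{e:R}
|\mathcal R|\le|\U|+2E .
\end{equation}

\emph{Step 3: the crowded walls.} For each crowded wall fix a range $[\rho,2\rho)$ that witnesses this. Count the pairs consisting of a crowded wall and a tile that has a facet on it and size in its range. There are more than $gd^4M$ pairs.

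For each free size $s$ with $s>\varphi$, set aside $\min\{n_s,M\}$ tiles of that size. At most $\eta$ free sizes have $s\le\varphi$, so at most $M(E+\eta)\le2ME$ tiles are not set aside. They belong to at most $4dME$ pairs.

A run has at most one size in any range $[\rho,2\rho)$. So its tiles that were set aside form at most $M$ pairs with any one wall. By Lemma~\ref{l:run}(b), they form at most $4d\,w(t)$ pairs in all. Summing over $\mathcal R$ with \eqref{e:w}, we obtain
$$gd^4M\le4dME+8dM(|\mathcal R|+E).$$
By \eqref{e:U} and \eqref{e:R} this gives $gd^3\le29E+32dg$. For large $d$, then,
\begin{equation}\label{e:g}
1\le g\le30E/d^3 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{e:U} and \eqref{e:g}, both $g+2d$ and $|\U|$ are $O(E/d^2)$, with absolute implied constants. Using $\log_2w\le2d+w/M^2$ and \eqref{e:w}, we deduce from Lemma~\ref{l:dir} that
$$\log_2L_1\le u+(P+3)(g+2d)+\sum_{D\in\U}\bigl(P+4+\log_2w(t_D)\bigr)\le u+O(E/d).$$
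For large $d$, \eqref{e:u} and \eqref{e:g} now give
\[
\log_2L_1\le\frac n{M-1}-\frac E2\le\frac n{M-1}-\frac{d^3}{60}\le\frac n{M-1}-d^2 .\qedhere
\]
\end{proof}

\section{Dyadic tilings and the proof of Theorem~\ref{t:main}}\label{s:dyadic}

Only dyadic tilings remain, and for these a volume count is enough.

\begin{lemma}\label{l:dyadic}
If $d\ge5$, every dyadic tiling satisfies (i)--(iii) of Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
Let the sizes be $1,2,\dots,2^r$, and let $\nu\le r$ be maximal such that $2^\nu$ divides all the $L_i$. Write $v_j=v(2^j)$ and $v_{-1}=0$, so that $n_{2^j}=v_j-v_{j-1}/M$. For $j<\nu$, the tiles of size at most $2^j$ have total volume a positive multiple of $2^{(j+1)d}$. So $v_j\ge M$. If $N$ is the number of tiles larger than $2^\nu$, then $n=(1-1/M)\sum_{j<\nu}v_j+v_\nu+N$. Hence
$$x:=n-\nu(M-1)\ge v_\nu+N .$$
Let the shortest and longest sides of $B$ be $2^\nu\ell$ and $2^\nu k$, and put $c=\lceil\log_2\ell\rceil$. If $\ell\ge3$, then $\ell^{d-1}\ge cM$, because $d\ge5$. Note that both (i) and (ii) hold whenever
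\begin{equation}\label{e:x}
x\ge1+c(M-1).
\end{equation}

Suppose first that $\nu=r$. Then $x\ge v_\nu\ge k\ell^{d-1}\ge\ell^d$, which implies \eqref{e:x}. Also $2^\nu k\le2^\nu x$. This equals $n$ if $\nu=0$ and is at most $F_\nu$ otherwise.

Suppose now that $\nu<r$. Then $N\ge1$, $\ell\ge2$, and some $L_i$ is an odd multiple of $2^\nu$. Every line through $B$ in direction $i$ has at least $2^\nu$ points in tiles of size at most $2^\nu$. So $v_\nu\ge\ell^{d-1}$ and $x\geq\ell^{d-1}+1$. Comparing volumes gives $k\ell^{d-1}\le v_\nu+N\ell^d$, whence
$$k\le1+(v_\nu-\ell^{d-1})+N\ell\le1+\ell(x-\ell^{d-1}).$$
If $\ell\ge3$, then \eqref{e:x} holds, and $2^\nu k\le2^{\nu+c}(x-c(M-1))\le F_{\nu+c}$.

If $\ell=2$, then $B$ is not a cube, since some side is an odd multiple of $2^\nu$. The inequality $x\ge M/2+1$ says that $(\nu+1)(M-1)\le n+M/2-2$, which is (ii). Finally, $2^\nu k\le2^\nu(2x-M+1)=F_{\nu+1}$.
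\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Scale the tiling so that it is prime. If it is dyadic, apply Lemma~\ref{l:dyadic}. Otherwise, by Theorem~\ref{t:stab}, every side of $B$ is at most
$$2^{n/(M-1)-d^2}\le2^{\lfloor(n-1)/(M-1)\rfloor}.$$
This is the bound in (i), which is at most the bound in (ii). The latter is attained by a dyadic tiling with $n$ tiles, so by Lemma~\ref{l:dyadic} it is at most the bound in (iii).
\end{proof}

\end{document}
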